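# Exact Mapping of Topological Phases Induced by Weak Measurements, With and Without Postselection

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all topological transitions of the geometric phase induced by $N$ weak measurements whose axis winds $W$ times around the Bloch sphere. A recent neural-network study inferred from data with $W\le5$ that the critical measurement strength is a deterministic function of $W$, but did not identify the function. We derive it for every $W$ and prove that the postselected phase has exactly $W$ transitions whenever $N>2W$. Our main result concerns the phase averaged over all readouts, whose transitions had been located only numerically, at $W=1$. We reduce its critical condition to one equation for the eigenvalues of a spin-1 transfer matrix. For every $N>4W$, including $N=\infty$, we prove that there are again exactly $W$ transitions, each changing the topological index by two. For $N=\infty$, the averaged critical strengths equal $\sqrt3$ times the postselected ones up to an error below 3, uniformly in $W$. In this limit we also obtain the full phase diagram for chiral measurements.

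## I. Introduction

A quantum state carried around a closed path acquires a phase fixed by the geometry of the path [1]. Measurements can drive this motion in place of a Hamiltonian. Gebhart *et al.* [2] found that the resulting phase undergoes a topological transition as the measurement strength $c$ is varied. The transition has been observed in a superconducting qubit [3] and in polarization optics [4].

Two versions of the phase have been studied. One is *postselected* on a single sequence of readouts, and the other is *averaged* over all of them. For one winding, Snizhko *et al.* [5,6] derived the postselected critical line analytically. They mapped the averaged one numerically, finding $c_{\rm crit}\approx3.35$ for nonchiral measurements. For several windings, Puentes [7] computed postselected critical strengths up to $W=5$ and described them as unpredictable. In Ref. [8], the same author fitted the $W=5$ data with an autoregressive network and concluded that a deterministic law connects $W$ and $c_{\rm crit}$. That work gives neither the law nor the number of transitions.

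In this work, we solve both versions for all $W$. We count the transitions and find the index in every phase (Theorem 1), give the critical strengths (Theorem 2), and include measurement chirality (Theorem 3). The key step is a spectral criterion: the averaged signal vanishes exactly when one explicit function takes the same value at all three eigenvalues of the transfer matrix.

## II. Mathematical model

We use the protocol of Refs. [2,7]. A qubit starts in $|\psi_0\rangle=\cos\frac\theta2|\uparrow\rangle+\sin\frac\theta2|\downarrow\rangle$. It is measured along axes $\mathbf n_l$ with polar angle $\theta$ and azimuth $2\pi Wl/N$, for $l=1,\dots,N$. The first $N-1$ measurements are weak. In the basis $|\pm\mathbf n_l\rangle$, their Kraus operators are

$$M_+=\begin{pmatrix}1&0\\0&r\end{pmatrix},\qquad M_-=\begin{pmatrix}0&0\\0&\sqrt{1-r^2}\end{pmatrix},\qquad r=e^{-2c/N}. \tag{1}$$

The last measurement projects onto $|\psi_0\rangle$. Let $\mathcal A_{\mathbf m}$ be the return amplitude for the record $\mathbf m$ of weak readouts. The postselected and averaged signals [2,5] are

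$$X=\mathcal A_{+\cdots+},\qquad \bar X=\sum_{\mathbf m}\mathcal A_{\mathbf m}^2 . \tag{2}$$

The geometric phase is $\arg X$, and the averaged phase is $\frac12\arg\bar X$.

Both signals equal 1 at $\theta=0,\pi$. When they do not vanish in between, they define integers

$$n=\frac1{2\pi}\big[\arg X\big]_{\theta=0}^{\pi},\qquad \bar n=\frac1{2\pi}\big[\arg \bar X\big]_{\theta=0}^{\pi}. \tag{3}$$

The index $n$ is the Chern number of Ref. [2], and $\bar n$ is the index of Ref. [5]. Each can change only at a zero of its signal.

## III. Transfer-Matrix Representation of the Topological Sequences

Put $h=1/N$. The value $h=0$ denotes the quasi-continuous limit $N=\infty$, where expressions containing $h$ are replaced by their limits. The proofs apply directly at $h=0$. Bars mark averaged quantities, and stars denote complex conjugation.

We treat $\alpha=\pi W$ as a continuous parameter in $(0,\pi/2h)$ and set $a=\alpha\cos\theta$, $b=\alpha\sin\theta$. In the frame rotating with the measurement axis, each step contributes the same matrix

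$$R=e^{ih(a\sigma_z+b\sigma_x)},\qquad q:=R_{11}=\cos h\alpha+i\cos\theta\,\sin h\alpha .$$

As in Ref. [5], $\bar X$ is computed with two replicas. On their symmetric subspace, $\sum_\pm M_\pm\otimes M_\pm$ becomes $\bar M=\mathrm{diag}(1,r,1)$. The rotation $R\otimes R$ becomes $\bar R=e^{2ih(aJ_z+bJ_x)}$, where $J_x,J_z$ are the spin-1 matrices. Thus, at $\alpha=\pi W$, we have $X=(-1)^WF$ and $\bar X=\bar F$, with

$$F=\big[(M_+R)^N\big]_{11},\qquad \bar F=\big[(\bar M\bar R)^N\big]_{11}. \tag{4}$$

At $h=0$ these become $F=[e^{G}]_{11}$ and $\bar F=[e^{2\bar G}]_{11}$, where

$$G=\begin{pmatrix}ia&ib\\ ib&-2c-ia\end{pmatrix},\qquad 
\bar G=\begin{pmatrix}ia&ib/\sqrt2&0\\ ib/\sqrt2&-c&ib/\sqrt2\\0&ib/\sqrt2&-ia\end{pmatrix}. \tag{5}$$

We write

$$S(\zeta)=\frac{\sinh h\zeta}{h},\qquad T(\zeta)=\frac{\tanh h\zeta}{h},\qquad \vartheta(x,y)=\arctan\frac{\tan hy}{\tanh hx}.$$

For $x>0$ and $0<y<\pi/2h$, we have $\vartheta=\arg S(x+iy)$ and $hy<\vartheta<\pi/2$. Below, $c>0$ unless stated otherwise, and $k$ is a real number with $1\le k<(N+1)/2$.

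## IV. Exact Critical Conditions

### A. Postselected phase

Define $y_k(c)\in(0,\pi/2h)$ and $\alpha_k(c)$ by

$$y_k+\vartheta(c,y_k)=k\pi,\qquad \cos h\alpha_k=\frac{\cos hy_k}{\cosh hc}. \tag{6}$$

At $h=0$ the second equation reads $\alpha_k^2=y_k^2+c^2$.

**Proposition 1.** *$F=0$ if and only if $\theta=\pi/2$ and $\alpha=\alpha_k(c)$ for an integer $k$. The function $\alpha_k(c)$ is continuous and strictly increasing in $k$ and in $c$. It rises from $(k-\frac12)\pi$ at $c=0^+$ to $\pi N/2$ as $c\to\infty$.*

*Proof.* By the Cayley–Hamilton theorem, $f_l=[(M_+R)^l]_{11}$ satisfies

$$f_{l+1}=(q+rq^*)f_l-rf_{l-1},\qquad f_0=1,\quad f_1=q.$$

Hence $I_l=\mathrm{Im}(f_{l+1}f_l^*)$ obeys

$$I_l=rI_{l-1}+(1-r)|f_l|^2\,\mathrm{Im}\,q,\qquad I_0=\mathrm{Im}\,q .$$

If $\mathrm{Im}\,q\ne0$, then $I_{N-1}\neq0$, so $F=f_N\ne0$.

At $h=0$, the function $f(t)=[e^{tG}]_{11}$ solves $f''+2cf'+(\alpha^2-2iac)f=0$ with $f(0)=1$ and $f'(0)=ia$. Then $I=\mathrm{Im}(f'f^*)$ obeys $I'=-2cI+2ac|f|^2$ with $I(0)=a$, and the same conclusion follows. All zeros therefore lie on the equator.

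On the equator, $q>0$. If the characteristic roots $z_1\ge z_2$ are real, then $0<z_2<q$ and $f_{l+1}-z_2f_l=z_1^l(q-z_2)>0$. Thus $F>0$. At $h=0$, real roots $\zeta_2\le\zeta_1<0$ give $f'-\zeta_2f=-\zeta_2e^{\zeta_1t}>0$, so again $F>0$.

Otherwise the roots are $e^{h(-c\pm iy)}$ with $\cos hy=\cos h\alpha\cosh hc$, or $-c\pm iy$ at $h=0$. The initial conditions give

$$F=e^{-c}\,\frac{\sin[y+\vartheta(c,y)]}{\sin\vartheta(c,y)} .$$

The function $y+\vartheta(c,y)$ increases in $y$ from $0$ to $(N+1)\pi/2$, decreases in $c$, and tends to $y+\pi/2$ as $c\to0$. So $y_k$ is unique, increases in $k$ and $c$, and starts at $(k-\frac12)\pi$. The claims follow from Eq. (6). ∎

### B. Averaged phase: a spectral criterion

Write the eigenvalues of $\bar M\bar R$ as $e^{2h\zeta}$ and call the $\zeta$ *exponents*. At $h=0$ the exponents are the eigenvalues of $\bar G$. On the rectangle $|\mathrm{Re}\,\zeta|<c$, $|\mathrm{Im}\,\zeta|<\pi/2h$, define

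$$\Phi(\zeta)=2\zeta+\ln S(c+\zeta)-\ln S(c-\zeta),$$

using principal logarithms.

**Lemma 2.** *$\bar F$ does not vanish at $\theta=0,\pi/2,\pi$. At any other $\theta$, $\bar F=0$ if and only if the exponents are $u$, $s=x+iy$ and $s^*$, with $-c<x<0$ and $0<y<\pi/2h$, and*

$$\Phi(s)-\Phi(u)=2\pi ik,\qquad u=-c-2x, \tag{7}$$

*holds for an integer $k$.*

*Proof.* **Special latitudes.** At the poles, $|\bar F|=1$. On the equator, both $\bar M$ and $\bar R$ fix the vector $(1,0,-1)$. Hence

$$\bar F=\tfrac12\big[1+v^{T}(\bar M\bar R)^Nv\big],\qquad v=(1,0,1)^T/\sqrt2.$$

The middle component of $\bar Rv$ is $i\sin2h\alpha\neq0$. So $\|(\bar M\bar R)^Nv\|<1$ and $\bar F\ne0$. At $h=0$, the vector $w=e^{2t\bar G}v$ satisfies $\frac{d}{dt}\|w\|^2=-4c|w_2|^2$ and $w_2'(0)\neq0$, with the same result.

**Reduction for $h>0$.** Assume now $\theta\neq0,\pi/2,\pi$, and put $\rho=2|q|^2-1$. The diagonal of $\bar R$ is $(q^2,\rho,q^{*2})$. Since $\bar R$ is unitary with determinant 1, the characteristic polynomial of $\bar M\bar R$ is

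$$p(z)=z^3-(r\rho+2\,\mathrm{Re}\,q^2)z^2+(\rho+2r\,\mathrm{Re}\,q^2)z-r. \tag{8}$$

The $(1,1)$ cofactor of $z-\bar M\bar R$ is $z(z-r\rho)-q^{*2}(z-r)$. Direct substitution gives

$$\begin{aligned}p(1)&=4(1-r)(\mathrm{Im}\,q)^2,\\ p(-1)&=-4(1+r)(\mathrm{Re}\,q)^2,\\ p(r)&=-r(1-r^2)(1-\rho).\end{aligned} \tag{9}$$

Let $\langle g\rangle=\frac1{2\pi i}\oint (g/p)\,dz$, where the contour encloses the roots of $p$ and no pole of $g$. This is the coefficient of $z^2$ in the remainder of $g$ modulo $p$. For linear $\ell=\ell_1z+\ell_0$ and $p(z_0)\ne0$, the residue theorem gives

$$\langle z\ell\rangle=\ell_1,\qquad \Big\langle \frac{\ell}{z-z_0}\Big\rangle=-\frac{\ell(z_0)}{p(z_0)}. \tag{10}$$

Take $g=z^N(z-r)$. The resolvent formula yields

$$\bar F=\langle zg\rangle+(r-r\rho-q^{*2})\langle g\rangle+r^2(1-\rho)\Big\langle \frac g{z-r}\Big\rangle .$$

All three brackets are real, and $\mathrm{Im}\,q^2\ne0$. So $\mathrm{Im}\,\bar F=0$ means $\langle g\rangle=0$, that is, the remainder of $g$ is a linear function $\ell$. In that case Eqs. (9) and (10) give

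$$\bar F=\ell_1+\frac{r\,\ell(r)}{1-r^2}=\frac{\ell_1+r\ell_0}{1-r^2}.$$

Therefore $\bar F=0$ exactly when $g\equiv\nu(1-rz)$ modulo $p$ for some constant $\nu$. Equivalently, $B-\nu$ vanishes at all roots of $p$, with multiplicity, where

$$B(z)=z^N\frac{z-r}{1-rz}. \tag{11}$$

All roots satisfy $r\le|z|\le1$, because $\bar R$ is unitary. Since $p(r)<0<p(1)$, one root lies in $(r,1)$. If the other two are real, they both lie in $(r,1)$ or both in $[-1,-r]$. On each of these intervals,

$$\frac{B'}{B}=\frac Nz+\frac{1-r^2}{(z-r)(1-rz)}\ne0 .$$

Thus $B-\nu$ has at most one zero in each interval, counted with multiplicity. Hence $\bar F=0$ forces a nonreal conjugate pair of roots. The product of the roots is $r$, so $u+2x=-c$. Finally, $B(e^{2h\zeta})=e^{\Phi(\zeta)}$, which turns the condition into Eq. (7).

**Reduction for $h=0$.** Here

$$p(\zeta)=\zeta^3+c\zeta^2+\alpha^2\zeta+ca^2,\qquad p(-c)=-cb^2, \tag{12}$$

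and the cofactor is $(\zeta+c)(\zeta+ia)+b^2/2$. With $g=(\zeta+c)e^{2\zeta}$,

$$\bar F=\langle\zeta g\rangle+ia\langle g\rangle+\frac{b^2}2\Big\langle\frac g{\zeta+c}\Big\rangle . \tag{13}$$

Again the imaginary part vanishes exactly when the remainder $\ell$ is linear, and then $\bar F=(c\ell_1+\ell_0)/2c$. So $\bar F=0$ exactly when $e^{\Phi}-\nu$ vanishes at the roots of $p$, with multiplicity, for some $\nu$. All real roots lie in $(-c,0)$, where $\Phi'>0$. Three real roots are therefore impossible, and we obtain Eq. (7). ∎

### C. Averaged phase: the critical curves

For $-c<x<0$ and $0<y<\pi/2h$, write $1/T(c+s)=U_1-iU_2$ and $1/T(c-s)=V_1+iV_2$. Explicitly,

$$(U_1,U_2)=\frac{h\,\big(\sinh2h(c+x),\ \sin2hy\big)}{\cosh2h(c+x)-\cos2hy}, \tag{14}$$

and $(V_1,V_2)$ is the same expression with $c-x$ in place of $c+x$. All four quantities are positive, and $U_2>V_2$. Put $U_0=1/T(c+u)$ and $V_0=1/T(c-u)$. Then $\Phi'(s)=P-iD$ and $\Phi'(u)=Q$, where

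$$P=2+U_1+V_1,\qquad D=U_2-V_2>0,\qquad Q=2+U_0+V_0 .$$

**Proposition 3.** *For every $c$ and every real $k$ in the stated range, Eq. (7) has exactly one solution. It is smooth in $(c,k)$ and satisfies*

$$-\frac c2<x<-\frac c3<u<0,\qquad (k-\tfrac12)\pi<y<\frac{k\pi}{1+h}. \tag{15}$$

*These exponents occur at exactly two points, $(\alpha,\theta)$ and $(\alpha,\pi-\theta)$, with $\theta\ne0,\pi/2,\pi$. The points are given by*

$$\cos^2h\alpha=\frac{\cosh hu\,|\cosh hs|^2}{\cosh hc},\qquad \frac{\sin^2h\alpha}{h^2}\cos^2\theta=\frac{S(|u|)\,|S(s)|^2}{S(c)}. \tag{16}$$

*At $h=0$, the first relation is replaced by $\alpha^2=|s|^2+2xu$.*

*Proof.* The imaginary part of Eq. (7) is

$$2y+\vartheta(c+x,y)+\vartheta(c-x,y)=2\pi k. \tag{17}$$

Its left side increases in $y$ from $0$ to $(N+1)\pi$. It therefore fixes a unique $y(x)$. The bounds on $y$ follow from $hy<\vartheta<\pi/2$.

Along $y(x)$, the function $\mathrm{Re}\,\Phi(s)-\Phi(u)$ has derivative $(P^2+D^2)/P+2Q>0$. At $x=-c/2$ it is negative, because $u=0$ and $|S(c+s)|<|S(c-s)|$. At $x=-c/3$ it is positive, because $u=x$ and $\partial_y\mathrm{Re}\,\Phi=D>0$. This proves existence, uniqueness and Eq. (15). The Jacobian $\Delta=(P+2Q)P+D^2$ is positive, which gives smoothness.

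For $h>0$, form the monic cubic $p$ with roots $e^{2hu},e^{2hs},e^{2hs^*}$. It satisfies $p(0)=-r$, $p(-1)<0$ and $p(r)<0<p(1)$. The first two lines of Eq. (9) determine $\mathrm{Re}\,q>0$ and $\pm\mathrm{Im}\,q\neq0$, and they are equivalent to Eq. (16). With this $q$, the cubic (8) agrees with $p$ at $0$ and $\pm1$, hence identically. The third line of Eq. (9) then gives $|q|<1$, so $q$ comes from admissible $\alpha$ and $\theta$.

For $h=0$, compare coefficients in Eq. (12). The inequalities $p(-c)<0<p(0)$ give $b^2>0$ and $a^2>0$. ∎

Denote the value of $\alpha$ in Eq. (16) by $\bar\alpha_k(c)$. We have shown that $\bar F$ has a zero at some $\theta$ precisely on the curves $\alpha=\bar\alpha_k(c)$ with integer $k$. To count transitions, we need these curves to be ordered and monotone.

**Proposition 4.** *The function $\bar\alpha_k(c)$ is strictly increasing in $k$. For $k\le(N+1)/4$ it is also strictly increasing in $c$. Moreover, $\bar\alpha_k(0^+)=(k-\frac12)\pi$ and $\liminf_{c\to\infty}\bar\alpha_k\ge\pi N/4$.*

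*Proof.* Let $\xi=x+c/2=-u/2$. Differentiating Eq. (7) gives

$$\begin{aligned}(P+2Q)\,d\xi+D\,dy&=E_1\,dc,\\ -D\,d\xi+P\,dy&=E_2\,dc+2\pi\,dk,\end{aligned} \tag{18}$$

where

$$E_1=1-\tfrac12U_1+\tfrac32V_1+U_0-V_0,\qquad E_2=\tfrac12(U_2+3V_2).$$

Write $T(s)=-T_1+iT_2$ and $T_0=T(|u|)$, so that

$$(T_1,T_2)=\frac{\big(\sinh2h|x|,\ \sin2hy\big)}{h\,(\cosh2hx+\cos2hy)} .$$

Then $T_2>0$ and $T_1\ge T(|x|)>T_0>0$.

The quantity $\Lambda=-h^{-2}\ln\cos^2h\bar\alpha_k$ increases with $\bar\alpha_k$, and equals $\bar\alpha_k^2$ at $h=0$. From Eq. (16),

$$d\Lambda=[T(c)-T_1]\,dc+2(T_1-T_0)\,d\xi+2T_2\,dy. \tag{19}$$

**Dependence on $k$.** Equation (18) gives $\partial_ky>0$ and $\partial_k\xi=-D\,\partial_ky/(P+2Q)$. Hence

$$\partial_k\Lambda=2\,\partial_ky\left[T_2-\frac{(T_1-T_0)D}{P+2Q}\right].$$

The bracket is positive, because $|x|<c+x$ implies

$$(T_1-T_0)D<T_1U_2=T_2U_1\frac{\sinh2h|x|}{\sinh2h(c+x)}<T_2P .$$

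**Dependence on $c$.** If $k\le(N+1)/4$, Eq. (15) gives $y>\pi/2$ and $2hy<\pi/2$. Apply the elementary inequality $\cosh t-\cos\beta\ge\sin\beta\sinh t$ to Eq. (14). This gives the first of the bounds

$$U_1\le\frac h{\sin2hy}\le\frac\pi{4y}<\frac12,\qquad U_2\le h\cot hy\le\frac1y<\frac2\pi .$$

The second follows from $\cosh\ge1$. Since $U_0>V_0$, we obtain $E_1>3/4$ and $PE_1>3/2$. Also $DE_2<2U_2^2<1$. Solving Eq. (18),

$$\Delta\,\partial_c\xi=PE_1-DE_2>0,\qquad \Delta\,\partial_cy=(P+2Q)E_2+DE_1>0 .$$

Finally, $\cos2hy>0$ gives $T_1\le T(2|x|)<T(c)$. Every term of Eq. (19) is thus positive.

**Limits.** As $c\to0$, we have $x,u\to0$, and Eq. (17) gives $y\to(k-\frac12)\pi$. By Eq. (16), $\bar\alpha_k$ has the same limit.

For $h>0$, use $|u|+2|x|=c$ and $|u|<c/3$ in Eq. (16) to get

$$\cos^2h\bar\alpha_k\le\frac12+\frac{\cosh(hc/3)}{2\cosh hc}\longrightarrow\frac12\qquad(c\to\infty).$$

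For $h=0$, we have $\bar\alpha_k>|x|>c/3\to\infty$. ∎

## V. Analytical Results and Comparative Analysis

### A. Number of transitions and topological indices

**Theorem 1.** *Let $W\ge1$ be an integer, and let $N$ be finite or infinite.*

*(a) If $N>2W$, the signal $X$ has exactly $W$ zeros in $\{c>0,\ 0\le\theta\le\pi\}$. They lie at $\theta=\pi/2$, at strengths $c_1<\dots<c_W$. Away from these strengths,*

$$n(c)=-\#\{j:c_j<c\}.$$

*(b) If $N>4W$, the signal $\bar X$ has exactly $2W$ zeros in this region. They form pairs $(\bar c_j,\bar\theta_j)$ and $(\bar c_j,\pi-\bar\theta_j)$, with $\bar c_1<\dots<\bar c_W$ and $0<\bar\theta_j<\pi/2$. Away from these strengths,*

$$\bar n(c)=-2\,\#\{j:\bar c_j<c\}.$$

*The critical strengths are the unique solutions of $\alpha_{W+1-j}(c_j)=\pi W$ and $\bar\alpha_{W+1-j}(\bar c_j)=\pi W$.*

*Proof.* We treat both cases together. Let $(f,m,\lambda_k)$ stand for $(F,1,\alpha_k)$ in case (a) and for $(\bar F,2,\bar\alpha_k)$ in case (b). In case (b), $N>4W$ ensures $W+\frac12\le(N+1)/4$. So in both cases $\lambda_k$ increases in $c$ for all $k\le W+\frac12$.

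For an integer $k\le W$, the curve $\lambda_k$ starts below $\pi W$ and ends above it, so it crosses this value once. For $k>W$, we have $\lambda_k(c)>\lambda_{W+1/2}(c)>\pi W$, so there is no crossing. Strict ordering in $k$ makes the $W$ crossings distinct and orders them as stated.

To compute the index, note that $f=e^{\pm im\alpha}$ at $\theta=0,\pi$. Hence

$$\mu(\alpha,c)=\frac1{2\pi}\big[\arg f\big]_{\theta=0}^{\pi}+\frac{m\alpha}\pi \tag{20}$$

is an integer, locally constant away from the critical curves.

At $c=0$ we have $f=(\cos\alpha+i\cos\theta\sin\alpha)^m$. This vanishes only if $\alpha$ is an odd multiple of $\pi/2$, and it is independent of $\theta$ at $\alpha=\pi l$. Thus $\mu(\pi l,0)=ml$. For $0\le l\le W$, the strip lying above exactly $l$ critical curves is connected and reaches the point $(\pi l,0)$. So $\mu=ml$ throughout that strip.

At $\alpha=\pi W$, the index is therefore $m(l-W)$, and $W-l$ is the number of critical strengths below $c$. ∎

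Part (a) fails at $N=2W$. There the argument with $I_l$ still excludes zeros off the equator, while $F=(-r)^W\ne0$ on it, so no transition occurs.

### B. The deterministic law

Define

$$c_j^0=\pi\sqrt{\big(j-\tfrac12\big)\big(2W-j+\tfrac12\big)},\qquad \kappa_j=1-\frac{j-1/2}{W}.$$

**Theorem 2.** *Let $N=\infty$ and $1\le j\le W$.*

*(a) The postselected critical strength is $c_j=\pi W\sin\varphi$, where $\varphi$ is the unique solution in $(0,\pi/2)$ of*

$$\varphi+\pi W(1-\cos\varphi)=\big(j-\tfrac12\big)\pi. \tag{21}$$

*(b) Put $x=-c/3-d$, $u=-c/3+2d$ and $s=x+iy$. The averaged critical strength $\bar c_j$ is the value of $c$ in the unique solution, with $y>0$ and $0<d<c/6$, of*

$$\begin{aligned}
y^2+\tfrac13c^2-3d^2&=\pi^2W^2,\\
2y+\arctan\frac y{c+x}+\arctan\frac y{c-x}&=2\pi(W+1-j),\\
\ln\frac{(c-u)\,|c+s|}{(c+u)\,|c-s|}&=6d .
\end{aligned} \tag{22}$$

*(c) For all $W$ and $j$,*

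$$c_j^0-1<c_j<c_j^0,\qquad \sqrt3\,c_j^0-3<\bar c_j<\sqrt3\,c_j^0,\qquad \cos^2\bar\theta_j<\tfrac13. \tag{23}$$

*In particular, $|\bar c_j-\sqrt3\,c_j|<3$. Uniformly in $j$,*

$$\cos^2\bar\theta_j=\frac{1+2\kappa_j^2}{9}+O(W^{-1/2}). \tag{24}$$

*Proof.* Put $k=W+1-j$ and $\alpha=\pi W$. Substituting $y=\alpha\cos\varphi$ and $c=\alpha\sin\varphi$ in Eq. (6) gives (a). Part (b) restates Eqs. (7) and (16) at $h=0$.

For (c), let $y_0=(k-\frac12)\pi$, so that $(c_j^0)^2=\alpha^2-y_0^2$. In the postselected case, $y-y_0=\varphi$ and $0<\varphi<\tan\varphi=c/y$. Therefore $0<(c_j^0)^2-c^2<2c$, which gives the first pair of bounds.

In the averaged case, the first two lines of Eq. (22) give

$$3(c_j^0)^2-c^2=3(y^2-y_0^2)-9d^2,$$

$$y-y_0=\frac12\Big[\arctan\frac{c+x}y+\arctan\frac{c-x}y\Big].$$

The second identity implies $y-y_0<c/y$. Hence $3(c_j^0)^2<c^2+6c<(c+3)^2$, which is the lower bound on $\bar c_j$.

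For the upper bound, use $y>1$ and the fact that $y\arctan(c/y)$ increases with $y$:

$$y^2-y_0^2>\frac y2\arctan\frac cy>\frac12\arctan c\ge\frac\pi8\min(c,1).$$

Since $|c+s|<|c-s|$ and $|u|<c/3$, the third line of Eq. (22) gives $6d<\ln2$. Together with $d<c/6$, this yields $3d^2<\min(c,1)/12$. Thus $3(c_j^0)^2>c^2$.

Finally, Eq. (16) gives

$$\cos^2\bar\theta_j=\frac{|u|}c\Big(1-\frac{2xu}{\alpha^2}\Big)<\frac13 .$$

We have $d=O(1)$, $1/c=O(W^{-1/2})$ and $c^2/\alpha^2=3(1-\kappa_j^2)+O(W^{-1})$. Substitution gives Eq. (24). ∎

Table I compares Eq. (21) with the earlier data. The entries were evaluated by hand and can be checked by substitution. No proof depends on them.

**Table I.** Postselected critical strengths for $N=\infty$. Reference [8] quotes its thresholds on a scale ten times that of Ref. [7].

| $W$ | All roots of Eq. (21) | Values listed in Ref. [7] |
|---|---|---|
| 1 | 2.125 | 2.1 |
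| 2 | 3.40, 5.67 | 3.4, 5.7 |
| 3 | 4.39, 7.55, 8.99 | 4.4, 7.6 |
| 4 | 5.23, 9.10, 11.15, 12.23 | 5.2, 9.1 |
| 5 | 5.97, 10.45, 12.99, 14.56, 15.43 | 6.0, 10.5 |

The $W=5$ jump fitted in Ref. [8] is the first of five. For the averaged phase at $W=1$, Eq. (22) is satisfied by $(c,y,d)\approx(3.36,\,2.47,\,0.034)$, close to the numerical value $3.35$ of Ref. [6].

### C. Chiral measurements

Following Refs. [5,6], replace the entry $r$ of $M_+$ by $e^{-2(c+iA)/N}$, where $A$ is a real asymmetry parameter. Take $N=\infty$. Let $(\pm\bar a_k,\bar b_k)$ be the two points of Proposition 3 in the $(a,b)$ plane:

$$\bar a_k^2=\frac{|u|\,|s|^2}{c},\qquad \bar b_k^2=\bar\alpha_k^2-\bar a_k^2 .$$

They depend only on $c$ and $k$.

**Theorem 3.** *For all $c>0$, real $A$ and integers $W\ge1$,*

$$\begin{aligned}n&=\#\{k:\ A^2+\alpha_k(c)^2<\pi^2W^2\}-W,\\ \bar n&=\#\{(k,\pm):\ (A\pm\bar a_k)^2+\bar b_k^2<\pi^2W^2\}-2W,\end{aligned} \tag{25}$$

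*where $k$ runs over the positive integers. The critical lines, on which the respective index is undefined, are exactly the sets where one of its inequalities becomes an equality.*

*Proof.* The asymmetry shifts $a$ by $A$ in Eq. (5) and adds $-iA$ times the identity to each generator. Up to phases independent of $\theta$, the signals are therefore $F$ and $\bar F$ evaluated on the semicircle

$$(a,b)=(A+\pi W\cos\theta,\ \pi W\sin\theta).$$

By Sec. IV, their zeros in the upper half-plane are the isolated points $(0,\alpha_k)$ and $(\pm\bar a_k,\bar b_k)$, respectively.

Use the notation $f,m$ from the proof of Theorem 1, and close the semicircle along $b=0$, where $f=e^{ima}$. The index plus $mW$ then equals the sum of the local winding numbers of the enclosed zeros.

For semicircles centered at the origin, this sum is $\mu$, which rises by $m$ when the radius passes the zeros labeled $k$. Each zero of $F$ thus has local winding number 1, and each pair of zeros of $\bar F$ has total 2. By Eq. (13), $\bar F(-a,b)=\bar F(a,b)^*$. Reflection and conjugation each reverse a winding number, so both members of a pair have winding number 1. Counting the enclosed zeros gives Eq. (25). ∎

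## VI. Discussion

### A. Relation to earlier results

At $N=\infty$, the postselected condition is the familiar equation $y\cot y=-c$ for odd states of a finite square well. It is also the Zakharov–Shabat eigenvalue condition for a rectangular pulse [9]. The confinement of zeros to the equator parallels the confinement of such eigenvalues to the imaginary axis [10]. For $W=1$, the postselected critical line is in Ref. [6]. Our contribution on this side is the count and the Chern number for all $W$ and all $N>2W$.

The averaged problem is harder, because its zeros lie off the equator and no symmetry fixes their latitude. To our knowledge, the criterion (7) and its consequences are new even for $W=1$. They also apply beyond the detector (1). Any detector with real Kraus operators $\mathrm{diag}(\gamma_m,\gamma_m')$ gives the same $\bar M$, with $r=\sum_m\gamma_m\gamma_m'$. Gaussian readouts are therefore included whenever $0<r<1$.

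### B. Underlying mechanism

The postselected signal vanishes when two damped modes cancel. The averaged signal involves three modes, and Theorem 2 shows that, at $N=\infty$, their cancellation requires nearly equal damping: $0<u-x<\frac12\ln2$. The three exponents sum to $-c$, so each has real part close to $-c/3$. This replaces the relation $\alpha^2=y^2+c^2$ by $\alpha^2\approx y^2+c^2/3$ and produces the factor $\sqrt3$.

By Eq. (24), for large $W$ the earliest averaged transitions occur near the magic angle $\cos^2\theta=1/3$. The latest occur near $\cos^2\theta=1/9$. Theorem 3 also explains the odd values of $\bar n$ seen in Ref. [5]: they arise when the shifted semicircle encloses only one member of a pair.

### C. Outlook

The condition $N>4W$ is sufficient, and we do not claim that it is optimal. For $2W<N\le4W$, Eq. (7) still describes every zero, but we have not counted the crossings. The averaged chiral problem at finite $N$ also remains open, since its transfer matrix no longer has the form (4).

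## VII. Conclusion

The deterministic relation between winding number and critical strength proposed in Ref. [8] is Eq. (21), and it has exactly $W$ branches. The readout-averaged phase obeys a second exact law, Eq. (22), also with exactly $W$ branches. The Chern number descends from $0$ to $-W$ in unit steps, and the averaged index descends from $0$ to $-2W$ in steps of two. These staircases persist at finite $N$, for $N>2W$ and $N>4W$ respectively.
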